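\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bbm,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathcal F}
\newcommand{\LL}{\mathcal L}
\newcommand{\eps}{\varepsilon}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\newcommand{\ind}[1]{\mathbbm 1_{\{#1\}}}
\DeclareMathOperator{\osc}{osc}

\title[Rates for self-interacting random walks]{The exact rate of convergence of asymptotically free self-interacting random walks to Brownian motion perturbed at extrema}
\author{Claude}
\date{Autonomous unpublished manuscript}

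\begin{document}

\begin{abstract}
Kosygina, Mountford and Peterson, and then Liu and Wang, proved that T\'oth's asymptotically free self-interacting random walks converge to a Brownian motion perturbed at extrema. We determine the speed of this convergence in the Kantorovich distance for the uniform norm. Suppose that the weight function $w$ is strictly monotone, that $|1/w(m)-1|\asymp m^{-p}$, and that the limit has parameter $\gamma$. Then the distance is of exact order $n^{-\min(p,\,1-\gamma,\,1)/2}$ times $1$, $\log n$ or $\log^2n$, according to the position of $(p,\gamma)$. On the line $p=1-\gamma$ the lower bound needs a mild regularity condition. The upper bounds hold for all $p>0$ and $\gamma<1$ and do not require monotonicity.
\end{abstract}

\maketitle

\section{Introduction and main results}

Asymptotically free self-interacting random walks (SIRWs) were introduced by B.\,T\'oth \cite{T96}. His generalized Ray--Knight theorems pointed to a Brownian motion perturbed at extrema (BMPE) as their scaling limit. For walks that are biased only at the ends of their range, convergence to a BMPE is due to B.\,Davis \cite{D96,D99}. Kosygina, Mountford and Peterson \cite[Theorem 1.1]{KMP} proved the functional limit theorem for monotone weight functions with
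\begin{equation}\label{old}
1/w(m)=1+bm^{-p}+O(m^{-1-\varkappa}),\qquad b\in\R,\ \varkappa>0,
\end{equation}
and $p\in(1/2,1]$. Liu and Wang \cite{LW} extended it to $p\in(0,1/2]$. More recently, \cite{KMMP} derived functional limit theorems from joint Ray--Knight theorems. That paper and \cite{Yu} also identify the limit of polynomially self-repelling walks, which by \cite{KMP} is not a BMPE.

These limit theorems are qualitative, and we know of no earlier bound on the rate of convergence in any of them. In this article we find the exact rate in the asymptotically free case. It depends both on $p$ and on the parameter of the limit. When the interaction is attracting and decays fast enough, it equals the rate of Koml\'os, Major and Tusn\'ady \cite{KMT} for the simple random walk.

\subsection{Model description}
Let $w:\N_0\to(0,\infty)$ and put $a=1/w$. The SIRW $(X_k)_{k\ge0}$ is a nearest neighbor walk on $\Z$ with $X_0=0$ and natural filtration $(\F_k)$. If $\ell_k(x)$ is the number of crossings of the edge $\{x,x+1\}$ in the first $k$ steps, then
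\[
P(X_{k+1}=X_k+1\mid\F_k)=\frac{w(\ell_k(X_k))}{w(\ell_k(X_k))+w(\ell_k(X_k-1))}.
\]
Let $A(m)=\sum_{j=0}^{m-1}(-1)^ja(j)$. Our standing assumption is that for some $\gamma<1$ and $p>0$
\begin{equation}\label{H}
\eps(m):=A(m)-\ind{m\text{ odd}}+\gamma\ind{m\ge1}=O(m^{-p})\quad\text{as }m\to\infty.
\end{equation}
Thus $\gamma=\sum_{j\ge0}(a(2j+1)-a(2j))$ is the parameter used in \cite{KMP}. For $m\ge1$ we have $\eps(m+1)-\eps(m)=(-1)^m(a(m)-1)$. Hence $a(m)=1+O(m^{-p})$, and $a$ is bounded away from $0$ and $\infty$.

If $w$ is monotone and tends to $1$, then $\gamma\le(1-a(0))\vee0<1$, and for $m\ge1$
\begin{equation}\label{mono}
\eps(m)=(-1)^{m+1}\sum_{i\ge0}\big(a(m+2i)-a(m+2i+1)\big).
\end{equation}
In this case the signs of $\eps(m)$ alternate, $|\eps(m+2)|\le|\eps(m)|$, and $|\eps(m)|+|\eps(m+1)|=|a(m)-1|$. So for monotone weights \eqref{H} just says that $a(m)=1+O(m^{-p})$.

\subsection{Main results}
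For a continuous path $\omega$ put
\[
S\omega(t)=0\vee\max_{u\le t}\omega(u),\qquad I\omega(t)=0\wedge\min_{u\le t}\omega(u),\qquad \Psi\omega=\omega-\gamma(S\omega+I\omega),
\]
and $|\omega|_t=\max_{u\le t}|\omega(u)|$. Discrete time processes are interpolated linearly.

\begin{definition}
Given a standard Brownian motion $B$, the BMPE with parameters $(\gamma,\gamma)$ is the continuous process $W$, adapted to $B$, such that $W_0=0$ and $\Psi W=B$.
\end{definition}

For every $\gamma<1$ this process exists, is pathwise unique and has Brownian scaling \cite{PW,CD,D99}. Let
\[
D_n=\inf E|X-W|_n,
\]
where the infimum is over all couplings of $X$ and $W$. Then $D_n/\sqrt n$ is the Kantorovich distance on $C([0,1])$ between the laws of $X^{(n)}=(X_{nt}/\sqrt n)_{t\le1}$ and $W$. With $x_+=x\vee0$, define for real $n\ge3$
\[
r_n=\begin{cases}
n^{(1-p)/2}&\text{if }1-p>\gamma_+,\\
n^{\gamma/2}\log n&\text{if }1-p=\gamma>0,\\
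n^{\gamma/2}&\text{if }\gamma>(1-p)_+,\\
\log^2n&\text{if }p=1,\ \gamma<0,\\
\log n&\text{if }p>1,\ \gamma<0,\\
\log^3n&\text{if }p\ge1,\ \gamma=0.
\end{cases}
\]
We call the first three lines the \emph{power cases}.

\begin{theorem}\label{upper}
Assume \eqref{H}. There are a coupling of $X$ and $W$ and a constant $C$ such that
\[
E|X-W|_n\le Cr_n\qquad\text{for all }n\ge3.
\]
If $\gamma\le1/2$, the same bound holds in $L^s$ for every $s<\infty$.
\end{theorem}

Since $r_n=o(\sqrt n)$, and monotone weights of the form \eqref{old} satisfy \eqref{H}, this contains \cite[Theorem 1.1]{KMP} and the main theorem of \cite{LW}. Neither is used in the proof. Our second result shows that the bound is sharp.

\begin{theorem}\label{lower}
Let $w$ be strictly monotone with $|a(m)-1|\asymp m^{-p}$ for some $p>0$. If $p=1-\gamma$, assume also that $|\eps(2m+1)|\asymp m^{-p}$. Then $D_n\asymp r_n$ as $n\to\infty$.
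\end{theorem}

Strict monotonicity implies $\gamma\ne0$. By \eqref{mono}, the extra condition for $p=1-\gamma$ holds whenever $|a(m+1)-a(m)|\ge cm^{-1-p}$.

\begin{remark}
The weights $a(m)=1+b/(m+1)$ belong to the class studied in \cite{T96} and have $\gamma=-b\log2$. For them, $D_n\asymp\log^2n$ if $b>0$, while $D_n\asymp n^{|b|(\log2)/2}$ if $-1<b<0$.
\end{remark}

\begin{remark}
Informally, an edge crossed $m$ times contributes $\eps(m)$ to the error. Typical edges have $m\approx\sqrt n$, and together they give $n^{(1-p)/2}$. When $\gamma>0$, about $n^{\gamma/2}$ edges have been crossed only a bounded number of times, and these give the second exponent. The rate $\log^2n$ comes from stretches of new territory that the walk traverses unusually fast.
\end{remark}

\begin{remark}[and open problems]
Strict monotonicity cannot simply be dropped from Theorem~\ref{lower}. The once reinforced walk, with $a(m)=1$ for $m\ge1$, has $\eps\equiv0$. For it, Propositions~\ref{couple} and \ref{stable}(a) and Section~\ref{logs} give $D_n\asymp\log n$ for every $\gamma<1/2$. We do not determine the right power of the logarithm when $\gamma=0$ and $p\ge1$. Nor do we know whether the bound $Cr_n$ can be achieved in every $L^s$ when $\gamma>1/2$.
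\end{remark}

\subsection{Organization of the paper}
Section~\ref{sec:up} derives Theorem~\ref{upper} from three propositions. Section~\ref{sec:low} proves Theorem~\ref{lower}, apart from one lemma. That lemma and the first proposition concern rarely crossed edges and are proved in Section~\ref{sec:blp}. Section~\ref{sec:couple} constructs the Brownian motion, and Section~\ref{sec:stab} treats the stability of the equation $\Psi W=B$.

\subsection{Notation}
We write $\|\cdot\|_s$ for the $L^s$ norm and $\tau_x$ for the hitting time of $x$ by $X$. An edge is labeled by its left endpoint, and $e_k$ is the edge crossed at step $k$. Positive constants $c,C$ may change from line to line. They may depend on $w$, $p$ and $s$, but not on $n$. The \emph{rise} of $\omega$ on an interval $J$ is $\max\{\omega(v)-\omega(u):u\le v\text{ in }J\}$. Its \emph{fall} is the rise of $-\omega$, and $\osc(\omega;J)$ is the larger of the two. Finally,
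\[
(\varphi(u),\bar r_n)=\begin{cases}(u^p,\ n^{(1-p)/2})&\text{if }p<1,\\ (u\log(2+1/u),\ \log^2n)&\text{if }p=1,\\ (u,\ \log n)&\text{if }p>1.\end{cases}
\]
The function $\varphi$ is increasing and subadditive, and $\bar r_n\le Cr_n$.

\section{Upper bounds: proof of Theorem~\ref{upper}}\label{sec:up}

Instead of the Doob decomposition used in \cite{KMP,LW}, we work with
\[
M_k=\sum_{j=1}^k(X_j-X_{j-1})\,a(\ell_{j-1}(e_j)).
\]
Processes of this kind go back to \cite{D90}. Let $\ell^-$ and $\ell^+$ be the crossing numbers, at time $k-1$, of the edges to the left and right of $X_{k-1}$. Then $M_k-M_{k-1}$ equals $a(\ell^+)$ with probability $a(\ell^-)/(a(\ell^-)+a(\ell^+))$, and $-a(\ell^-)$ otherwise. So $M$ is a martingale with bounded increments and conditional variances
\begin{equation}\label{var}
\sigma_k^2=a(\ell^-)a(\ell^+).
\end{equation}
The crossings of an edge alternate in direction, and the first one leads away from $0$. Also, $\ell_k(x)$ is odd exactly when the edge $x$ lies between $0$ and $X_k$. Summing edge by edge gives
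\begin{equation}\label{dec}
M_k=\Psi X(k)+\sum_{x\ge0}\eps(\ell_k(x))-\sum_{x<0}\eps(\ell_k(x)).
\end{equation}

We record two deterministic facts. First, on any interval $J$,
\begin{equation}\label{osc}
(1-\gamma_+)\osc(\omega;J)\le\osc(\Psi\omega;J)\le(1+|\gamma|)\osc(\omega;J),
\end{equation}
and the left inequality holds for rises and falls separately. Indeed, if $u\le v$ realize the rise of $\omega$, then on $[u,v]$ the function $I\omega$ is constant and $S\omega$ grows by at most $\omega(v)-\omega(u)$. The right inequality holds because $S\omega-I\omega$ grows on $J$ by at most $\osc(\omega;J)$.

Second, if a set $\mathcal K$ of at most $h$ steps uses at most $R$ distinct edges, then
\begin{equation}\label{count}
\sum_{k\in\mathcal K}(1+\ell_{k-1}(e_k))^{-p}\le Ch\,\varphi(R/h).
\end{equation}
This follows from concavity, since an edge used $j$ times contributes at most $\sum_{i\le j}i^{-p}$.

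The three ingredients of the proof are as follows.

\medskip
\noindent(i) \textbf{Rarely crossed edges.} Let $\Theta_n=\max_{k\le n}\sum_{x:\,\ell_k(x)\ge1}\ell_k(x)^{-p}$. By \eqref{H} and \eqref{dec}, $|M-\Psi X|_n\le C\Theta_n$.

\begin{proposition}\label{rare}
For every $s\ge1$, $\|\Theta_n\|_s\le Cr_n$ and $\||X|_n\|_s\le C\sqrt n$. If $\gamma<0$ and $p\ge1$, then $P(\Theta_n>C\log n)\le1/n$.
\end{proposition}

\noindent(ii) \textbf{Coupling of the martingale.}

\begin{proposition}\label{couple}
Fix $n\ge3$. From $X_0,\dots,X_n$ and auxiliary randomness independent of $X$, one can construct continuous processes $Z^0,\dots,Z^n$ such that
\begin{equation}\label{inv}
Z^k=M\text{ on }[0,k],\quad\text{and}\quad (Z^k_{k+t}-M_k)_{t\ge0}\text{ is a Brownian motion independent of }\F_k,
\end{equation}
and such that, for all $s\ge1$ and $k\le n$,
\[
\||Z^k-M|_n\|_s\le C\big(\||M-\Psi X|_n\|_s+\bar r_n\big).
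\]
\end{proposition}

\noindent(iii) \textbf{Stability of the limiting equation.} Let $\rho=|\gamma|/(1-\gamma)$.

\begin{proposition}\label{stable}
\begin{enumerate}[(a)]
\item If $\gamma<1/2$, then $|\omega-\omega'|_t\le C|\Psi\omega-\Psi\omega'|_t$ for all continuous $\omega,\omega'$.
\item Let $\gamma\ge1/2$. Suppose that $\beta\in(0,1)$ and $s\ge1$ satisfy $(1-\gamma)(\rho^s-1)<s\beta$. For $0<\kappa\le\sqrt n$ put $\psi(t)=\kappa^{1-\beta}(\kappa^2\vee t)^{\beta/2}$. There is a random variable $Q$, a function of $B$, with $\|Q\|_s\le C\psi(n)$ and the following property. Almost surely, every continuous $\omega$ with $|\Psi\omega-B|<\psi$ on $[0,n]$ satisfies $|\omega-W|_n\le Q$. Here $C$ depends only on $\gamma,\beta,s$.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{upper}]
Let $n_0=0$. For $i\ge1$, let $n_i=2^{i+1}$ in the power cases and $n_i=2^{2^i}$ otherwise. For each $i$ apply Proposition~\ref{couple} with $n=n_i$ and fresh auxiliary randomness. Let $B$ have the increments of the resulting $Z^{n_{i-1}}$ on $[n_{i-1},n_i]$. This piece is independent of $\F_{n_{i-1}}$ and the earlier auxiliary randomness, which together determine the earlier pieces. So $B$ is a Brownian motion. The numbers $r_{n_i}$ grow geometrically, with bounded ratios, so Propositions~\ref{rare} and \ref{couple} give
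\begin{equation}\label{driver}
\||\Psi X-B|_n\|_s\le Cr_n\qquad\text{for all }n\ge3,\ s\ge1.
\end{equation}
Let $W$ be the BMPE driven by $B$. For $\gamma<1/2$, Proposition~\ref{stable}(a) finishes the proof.

Let $\gamma\ge1/2$ and fix $\beta\in(2\gamma-1,\gamma)$. As $(1-\gamma)(\rho-1)=2\gamma-1$, Proposition~\ref{stable}(b) applies with some $s>1$, and with every $s$ if $\gamma=1/2$. Put
\[
K=\sup_{t\le n}\frac{|\Psi X(t)-B_t|}{r_n((t\vee1)/n)^{\beta/2}}.
\]
Since $r_t/t^{\gamma/2}$ is non-decreasing and $\beta<\gamma$, summing \eqref{driver} over dyadic times shows that all moments of $K$ are bounded in $n$.

For each $j\ge0$ there is $Q_j$ with $\|Q_j\|_s\le C2^jr_n$ such that $|X-W|_n\le Q_j$ on $\{K<2^j\}$. If $2^jr_n\le\sqrt n$, this is Proposition~\ref{stable}(b) with $\kappa^{1-\beta}=2^jr_nn^{-\beta/2}\ge1$. Otherwise take $Q_j=|X|_n+|W|_n$. For $1\le s'<s$, H\"older's inequality now yields
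\[
\||X-W|_n\|_{s'}\le\|Q_0\|_s+\sum_{j\ge1}\|Q_j\|_s\,P(K\ge2^{j-1})^{1/s'-1/s}\le Cr_n.\qedhere
\]
\end{proof}

\section{Lower bounds: proof of Theorem~\ref{lower}}\label{sec:low}

In this section $w$ is as in Theorem~\ref{lower}, $n$ is large and $N=\sqrt n$. By Theorem~\ref{upper}, $X^{(n)}$ converges weakly to $W$. Blumenthal's law and symmetry give $SW(1)>0$ a.s. Hence
\begin{equation}\label{hit}
\lim_{\delta\to0}\limsup_{n\to\infty}P(\tau_{\lceil\delta N\rceil}>n)=0.
\end{equation}
In particular, every $\tau_x$ is a.s.\ finite.

In the power cases we shall exhibit a Lipschitz functional on $C([0,1])$ whose mean is $0$ for $W$ and at least $cr_n/N$ in absolute value for $X^{(n)}$. This implies $D_n\ge cr_n$.

\subsection{A test functional}
Let $u$ be smooth, with $u(0)=0$ and with $u'\ge0$ compactly supported in $(0,\infty)$. Define
\[
F_t(\omega)=u(\omega(t))-\gamma u(S\omega(t))-\frac12\int_0^tu''(\omega(t'))\,dt',\qquad t\le1.
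\]
These functionals are bounded and Lipschitz, uniformly in $t$. By It\^o's formula, $F_t(W)=\int_0^tu'(W)\,dB$ is a martingale. For the walk, put
\[
u_x=u((x+1)/N)-u(x/N),\qquad \Gamma_k=\sum_xu_x\,\eps(\ell_k(x)).
\]

\begin{lemma}\label{test}
There is a constant $C_u$ such that for all $k$ and all stopping times $\tau$ with $k\le\tau\le n$,
\[
\Big|E\big[(F_{\tau/n}-F_{k/n})(X^{(n)})+\Gamma_\tau-\Gamma_k\,\big|\,\F_k\big]\Big|\le C_u\,\varphi(1/N).
\]
\end{lemma}

\begin{proof}
As in \eqref{dec},
\[
\sum_{j\le k}u_{e_j}(M_j-M_{j-1})=u(X_k/N)-\gamma u(SX(k)/N)+\Gamma_k.
\]
With $y=X_{j-1}$, the conditional mean of the $j$th summand is $(u_y-u_{y-1})/(w(\ell^-)+w(\ell^+))$. Both jump probabilities are bounded below. So this mean differs from $\frac12\int_{(j-1)/n}^{j/n}u''(X^{(n)}(t))\,dt$ by at most
\[
C_un^{-3/2}+C_un^{-1}E\big[(1+\ell_{j-1}(e_j))^{-p}\ind{|e_j|\le C_uN}\,\big|\,\F_{j-1}\big].
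\]
Sum over $k<j\le\tau$, and apply optional stopping and \eqref{count}.
\end{proof}

\subsection{The case $1-p>\gamma_+$}
The idea is to select paths that cross $[1,2]$ very quickly, which makes $\Gamma$ large. Take $u'$ supported in $[1,2]$ with $u(2)=1$. For $\delta\in(0,1/2)$ consider the open subsets of $C([0,\delta])$
\[
U^+=\{|\omega|_\delta<C_0,\ \omega(\delta)>3\},\qquad U^-=\{|\omega|_\delta<C_0,\ S\omega(\delta)>3,\ \omega(\delta)<0\}.
\]
Let $G^\pm(\omega)$ be the distance from $\omega|_{[0,\delta]}$ to the complement of $U^\pm$, truncated at $1$.

Suppose that on some time interval $B$ has fall at most $1$ and rise in $[K,K+1]$. By \eqref{osc}, $W$ then gains at least $cK-C$ on that interval and oscillates by at most $C(K+1)$. This event has positive probability, uniformly over intervals with length in $[1/2,1]$. Using such events and their mirror images, we find $C_0$ and $c_0>0$, independent of $\delta$, such that $EG^\pm(W)>0$ and
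\begin{equation}\label{back}
E[G^+(W);W_1<0]\ge c_0EG^+(W),\qquad E[G^-(W);W_1>3]\ge c_0EG^-(W).
\end{equation}

Let $k=\lceil\delta n\rceil$. We have $\sum_xu_x=1$ and $\sum_xu_x\ell_k(x)\le C_u\delta N$. So the edges with $\ell_k(x)\le m:=\lceil2C_u\delta N\rceil$ have total weight $\sum u_x\ge1/2$. Choose $m'\in\{m,m+1\}$ with $|\eps(m')|\ge|a(m)-1|/2$. Let $G=G^+$ if $m'$ is odd and $G=G^-$ if $m'$ is even.

On $\{G(X^{(n)})>0\}$, every edge with $u_x>0$ has $\ell_k(x)\ge1$, of the same parity as $m'$. By \eqref{mono}, all the corresponding $\eps(\ell_k(x))$ have the same deterministic sign $\varsigma$, and
\[
\varsigma\Gamma_k\ge|\eps(m')|/2\ge c(\delta N)^{-p},\qquad \varsigma\Gamma_n\le\varsigma\Gamma_k.
\]
If $X_n$ and $X_k$ lie on opposite sides of these edges, then all parities have changed and $\varsigma\Gamma_n\le0$. Weak convergence, \eqref{back} and Lemma~\ref{test} therefore give, for large $n$,
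\[
\varsigma E\big[\big(G\cdot(F_1-F_{k/n})\big)(X^{(n)})\big]\ge(c\delta^{-p}-2C_u)\,N^{-p}\,EG(W),
\]
with $c$ independent of $\delta$. Fix $\delta$ so that $c\delta^{-p}>2C_u$. The functional $G\cdot(F_1-F_{k/n})$ is Lipschitz uniformly in $n$ and has mean $0$ for $W$. Hence $D_n\ge cN^{1-p}$.

\subsection{The cases $\gamma>0$, $\gamma\ge1-p$}
Here $w$ is decreasing, so $\eps(m)<0$ for odd $m$. Also, $\varphi(1/N)=o(r_n/N)$. The next lemma is proved in Section~\ref{sec:blp}.

\begin{lemma}\label{many}
In these cases, for all large $L$ and all $x\ge L$,
\[
E\sum_{z=x-L}^{x-1}|\eps(\ell_{\tau_x}(z))|\ge cr_{L^2},\qquad \Big\|\max_{k\le\tau_x}\sum_{z\ge0}|\eps(\ell_k(z))|\Big\|_2\le Cr_{x^2}.
\]
\end{lemma}

Take $u$ with $0\le u'\le1$ and $u'=1$ on $[\delta,4\delta]$. Let $T_y(\omega)=1\wedge\inf\{t:\omega(t)\ge y\}$ and $F=\int_{2\delta}^{3\delta}F_{T_y}\,dy$. Then $EF(W)=0$. If $\chi(v)$ is the length of $[2\delta,3\delta]\cap(v,\infty)$, then
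\begin{align*}
F(\omega)={}&(1-\gamma)\int_{2\delta}^{3\delta}u(y)\ind{y\le S\omega(1)}\,dy+\chi(S\omega(1))\big(u(\omega(1))-\gamma u(S\omega(1))\big)\\
&-\frac12\int_0^1\chi(S\omega(t))\,u''(\omega(t))\,dt.
\end{align*}
This shows that $F$ is Lipschitz.

For $y\in[2\delta,3\delta]$ put $x=\lceil yN\rceil$, $\tau=\tau_x\wedge n$ and $L=\fl{\delta N}$. Since $|T_y(X^{(n)})-\tau/n|\le1/n$, Lemma~\ref{test} gives $EF_{T_y}(X^{(n)})=-E\Gamma_\tau+o(r_n/N)$, uniformly in $y$. At time $\tau_x$ all edges in $[0,x]$ have odd crossing numbers. Moreover $Nu_z\le1$, with equality for $x-L\le z<x$. Replacing $\tau$ by $\tau_x$ and using Lemma~\ref{many} with the Cauchy--Schwarz inequality, we get
\[
-NE\Gamma_\tau\ge r_{L^2}\big(c-CP(\tau_x>n)^{1/2}\big),
\]
where $c$ and $C$ do not depend on $\delta$. By \eqref{hit} we can fix $\delta$ so that the bracket exceeds $c/2$ for large $n$. Then $EF(X^{(n)})\ge c'r_n/N$, as required.

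\subsection{The cases $\gamma<0$, $p\ge1$}\label{logs}
Fix any coupling of $X$ and $W$, and let $B=\Psi W$.

The bound $D_n\ge c\log n$ holds for every nearest neighbor walk, by the classical argument based on \cite{ER}. Take $h=\fl{c\log n}$ with $c$ so small that $P(B_h>(2+|\gamma|)h)\ge n^{-1/2}$. With probability tending to $1$, $B$ gains more than $(2+|\gamma|)h$ on one of $\fl{n/h}$ disjoint intervals of length $h$. On that interval $\Psi X$ gains at most $(1+|\gamma|)h$. As $\Psi$ is Lipschitz, $|X-W|_n\ge ch$. This settles $p>1$.

Now let $p=1$, so that $a(m)\ge1+c/(m+1)$ for all $m\ge0$. For a small $\delta\in(0,1/10)$ put
\[
L=\fl{n^\delta},\quad \theta=\frac{\log L}{L},\quad T=\Big\lceil\frac{2(2-\gamma)L}{\theta}\Big\rceil,\quad J=\fl{n^{1/4}},\quad x_i=J+iL,
\]
and $T_i=\tau_{x_{i+1}}-\tau_{x_i}$. We estimate in two ways the statistic
\[
\mathcal S=\frac{L^{1-\gamma}}{J}\sum_{i=0}^{J-1}e^{-\theta^2T_i/2}\ind{T_i\le T}.
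\]

\emph{Step 1: a lower bound from the walk.} Let $\Lambda_k=\log E[e^{\theta(M_k-M_{k-1})}\mid\F_{k-1}]=\theta^2\sigma_k^2/2+O(\theta^3)$. Let $\mathcal M_i$ be the product of $e^{\theta(M_k-M_{k-1})-\Lambda_k}$ over $\tau_{x_i}<k\le\tau_{x_i}+(T_i\wedge T)$. The variables $\mathcal M_i-1$ are martingale differences, and $E\mathcal M_i^2\le e^{C\theta^2T}\le L^C$. Fix $\delta$ small. Then Chebyshev's inequality, \eqref{hit} and Proposition~\ref{rare} show that, with probability tending to $1$,
\[
J^{-1}\sum_{i<J}\mathcal M_i\ge1-1/L,\qquad \tau_{x_J}\le n,\qquad \Theta_n\le C\log n.
\]

We work on this event. By \eqref{dec} and $\gamma<0$, the increment of $M$ over the $i$th block is at most $(1-\gamma)L+C\log n$. Also $\sigma_k^2\ge1$ and $\theta^3T\le C\theta\log n$. If $T_i>T$, it follows that $\mathcal M_i\le2L^{1-\gamma}e^{-\theta^2T/2}\le2/L$.

Suppose that $T_i\le T$. The $L$ edges in $[x_i,x_{i+1}]$ have not been crossed by time $\tau_{x_i}$. So by \eqref{var} and Jensen's inequality, the sum of $\sigma_k^2-1$ over the block is at least
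\[
c\sum_{x_i\le x<x_{i+1}}\log\ell_{\tau_{x_{i+1}}}(x)\ge cL\log(L/\Theta_n)\ge c'L\log n.
\]
Since $\theta L=\log L$, we obtain $\mathcal M_i\le L^{1-\gamma}e^{-\theta^2T_i/2}e^{-c\theta\log^2n}$. Summing over $i$ gives, for some $c_1>0$,
\begin{equation}\label{Slow}
\mathcal S\ge\exp(c_1\theta\log^2n).
\end{equation}

\emph{Step 2: an upper bound from the BMPE.} Let $d=c_2\log^2n$. Consider the time interval that starts when $W$ hits $x_i+d$ and ends when $W$ hits $x_{i+1}-d$, truncated at length $T$. Let $\mathcal M_i'$ be the exponential of the increment of $\theta B_t-\theta^2t/2$ over it. As in Step 1, $J^{-1}\sum_{i<J}\mathcal M_i'\le1+1/L$ with probability tending to $1$.

Suppose in addition that $|X-W|_n<d$ and $\tau_{x_J}\le n$. If $T_i\le T$, the interval is contained in $[\tau_{x_i},\tau_{x_{i+1}}]$ and is not truncated. On it $W\ge J-T-d>0$, so $IW$ is constant and $B$ gains exactly $(1-\gamma)(L-2d)$. Hence $\mathcal M_i'\ge L^{1-\gamma}e^{-\theta^2T_i/2}e^{-2(1-\gamma)\theta d}$, and
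\[
\mathcal S\le(1+1/L)\exp(2(1-\gamma)\theta d).
\]
For small $c_2$ this contradicts \eqref{Slow}. Thus $P(|X-W|_n<c_2\log^2n)\to0$, uniformly over couplings. This completes the proof of Theorem~\ref{lower}.\qed

\section{Urns and branching-like processes}\label{sec:blp}

We use the description of local times in \cite{T96} and \cite[Section 4 and Appendix A]{KMP}. The steps of the walk can be read from independent generalized P\'olya urns, one at each site. At a positive site, after $i$ left draws and $j$ right draws, the next draw is left with probability $w(2i+1)/(w(2i+1)+w(2j))$.

For $x\ge1$ let $\zeta_0^x=0$. For $0\le i\le x-2$, let $\zeta_{i+1}^x$ be the number of left draws that precede the $(\zeta_i^x+1)$th right draw at site $x-1-i$. Then
\begin{equation}\label{RK}
\ell_{\tau_x}(x-1-i)=2\zeta_i^x+1,\qquad0\le i<x,\quad\text{on }\{\tau_x<\infty\}.
\end{equation}
The sequence $\zeta^x$ is an initial segment of a Markov chain $\zeta$ whose law does not depend on $x$. The chain is monotone in its initial state, and all its transition probabilities are positive.

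Let $U(z)=\sum_{j<z}a(2j)$, $V(z)=\sum_{j<z}a(2j+1)$ and $v(z)=2+V(z)\asymp1+z$. Write $v_i=v(\zeta_i)$ and $\LL f(v)=E[f(v_1)-f(v_0)\mid v_0=v]$. Put $\eta=p\wedge\frac12$. We shall use Lyapunov functions in the manner of Lamperti \cite{Lam}.

\begin{lemma}\label{gen}
We have $\LL v=1-\gamma+O(v^{-p})$. If $f(v)=v^\lambda\log^jv$ with $\lambda\in\R$ and $j\in\N_0$, then
\[
\LL f(v)=vf''(v)+(1-\gamma)f'(v)+O(v^{\lambda-1-\eta}\log^jv).
\]
In particular, $\LL v^\lambda=\lambda(\lambda-\gamma)v^{\lambda-1}+O(v^{\lambda-1-\eta})$.
\end{lemma}

\begin{proof}
Let $\zeta_0=z$, $v=v(z)$ and $\Delta=v_1-v$. In the urn, $V(\#\text{left draws})-U(\#\text{right draws})$ is a martingale with bounded increments (compare \cite[Lemma 1]{T96}). Stop it at the $(z+1)$th right draw. This time is dominated by a sum of $z+1$ i.i.d.\ geometric variables, and the stopped value is $\Delta-A(2z+1)$. Optional stopping and Burkholder's inequality give
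\[
E\Delta=A(2z+1)=1-\gamma+O(v^{-p}),\qquad E|\Delta|^s\le Cv^{s/2}\quad\text{for all }s\ge1.
\]
Since $a(m)^2=a(m)+O((1+m)^{-\eta})$,
\[
\operatorname{Var}\Delta=\sum_{j\le z}a(2j)^2+E\sum_{i<\zeta_1}a(2i+1)^2=U(z+1)+EV(\zeta_1)+O(v^{1-\eta})=2v+O(v^{1-\eta}).
\]
On $\{|\Delta|\le v/2\}$, apply Taylor's formula with a third order remainder. By the moment bounds, the complement contributes less than any power of $v$.
\end{proof}

From now on $\zeta_0=0$. Let $\Sigma_L=\sum_{i<L}v_i^{-p}$ and $g(L)=E\Sigma_L$. Lemma~\ref{gen} gives $Ev_L\le CL$ and $Ev_L^2\le CL^2$.

\begin{lemma}\label{green}
Let $L\ge2$. In the power cases $g(L)\le Cr_{L^2}$. If $\gamma=0$ and $p\ge1$, then $g(L)\le C\log^2L$. If $\gamma<0$ and $p\ge1$, then $Ee^{c\Sigma_L}\le C\sqrt L$.
\end{lemma}

\begin{proof}
In the three power cases and in the case $\gamma=0$, $p\ge1$, take respectively
\[
f(v)=v^{1-p},\qquad v^\gamma\log v,\qquad v^\gamma-v^\lambda,\qquad\log^2v,
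\]
where $\max(0,1-p,\gamma-\eta)<\lambda<\gamma$. By Lemma~\ref{gen}, $\LL f\ge cv^{-p}$ on $\{f>K\}$ for some $K>0$. Let $\tilde f=f\vee K$. On $\{f>K\}$ we have $\LL\tilde f\ge\LL f$. At the finitely many other states $\LL\tilde f>0$, because all transition probabilities are positive. So $\LL\tilde f\ge cv^{-p}$ everywhere. Since $\tilde f(v)\le C\tilde f(L)(1+v/L)$, we get $g(L)\le CE\tilde f(v_L)\le C\tilde f(L)$.

If $\gamma<0$ and $p\ge1$, take $f=v^{-\lambda}\wedge K^{-1}$ with $0<\lambda<\min(1,-\gamma)$ and $K$ large. The same argument gives $\LL f\le-2cf/v$ everywhere. So $f(v_L)e^{2c\Sigma_L}$ is a supermartingale. By the Cauchy--Schwarz inequality, $Ee^{c\Sigma_L}\le C(E[1/f(v_L)])^{1/2}\le C\sqrt L$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{rare}]
For $0\le y<x$ let $\Sigma(y,x)=\sum_{i<x-y}v(\zeta_i^x)^{-p}$, which has the law of $\Sigma_{x-y}$. Let $\Sigma_L^*=\max_{1\le x\le L}\Sigma(0,x)$. We first show that
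\begin{equation}\label{star}
\|\Sigma_L^*\|_s\le Cr_{L^2}\qquad\text{for all }s\ge1.
\end{equation}
By monotonicity, the mean of $\Sigma_L$ is largest when the chain starts at $0$. Expanding $\Sigma_L^s$ and using the Markov property (Kac's moment argument) gives $E\Sigma_L^s\le s!\,g(L)^s$ for $s\in\N$.

If $\gamma=0$ and $p\ge1$, then \eqref{star} follows from $Ee^{\Sigma_L/(2g(L))}\le2$ and a union bound. If $\gamma<0$ and $p\ge1$, Lemma~\ref{green} gives the stronger estimate
\begin{equation}\label{exp}
Ee^{c\Sigma_L^*}\le CL^{3/2}.
\end{equation}
For the power cases, note that $\zeta^{x'}_{i+x'-x}\ge\zeta_i^x$ when $x<x'$, because both chains use the same urns. Hence $\Sigma(y,x')\le\Sigma(y,x)+\Sigma(x,x')$. Splitting $[0,x]$ into dyadic intervals of distinct lengths, we get for $L=2^J$
\[
\|\Sigma_L^*\|_s\le\sum_{j\le J}\Big\|\max_{i<2^{J-j}}\Sigma(i2^j,(i+1)2^j)\Big\|_s\le C\sum_{j\le J}2^{(J-j)/s}g(2^j).
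\]
For large $s$ this is at most $Cr_{L^2}$, which proves \eqref{star}.

Crossing numbers increase in time. So by \eqref{RK}, the edges $x\ge0$ contribute at most $C\Sigma_L^*$ to the sum defining $\Theta$, as long as $X\le L$. Treating the negative half-line in the same way, we obtain $Y_L$ with $\|Y_L\|_s\le Cr_{L^2}$ and $\Theta_k\le Y_L$ whenever $|X|_k\le L$. Taking $L=n$ and using \eqref{exp} proves the last claim of the proposition.

Next apply \eqref{dec} and \eqref{osc} up to the first time that $|X|$ reaches $L$. Since $r_{L^2}\le CL^{1-c}$, for every $s$ we have
\[
P(|X|_n\ge L)\le P(|M|_n\ge cL)+P(Y_L\ge cL)\le C(\sqrt n/L)^s.
\]
This proves the bound on $|X|_n$. Finally, with $L_j=2^j\lceil\sqrt n\,\rceil$,
\[
\|\Theta_n\|_s\le\|Y_{L_0}\|_s+\sum_{j\ge1}\|Y_{L_j}\|_{2s}\,P(|X|_n\ge L_{j-1})^{1/(2s)}\le Cr_n.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{many}]
The second bound follows from \eqref{RK} and \eqref{star}. For the first, $Ev_L\ge(1-\gamma)L-Cg(L)\ge cL$. So $P(v_L\ge cL)\ge c$ by the Paley--Zygmund inequality.

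If $\gamma=1-p$, let $f=v^\gamma\log v$, so that $\LL f\le Cv^{-p}$. If $\gamma>1-p$, let $f=v^\gamma+v^\lambda$ with $(\gamma-\eta)_+<\lambda<\gamma$, so that $\LL f\le0$ outside a finite set. By strict monotonicity, $\eps(2z+1)$ never vanishes. In both cases, then, $\LL f(v(z))\le C|\eps(2z+1)|$ for all $z$. For large $L$ this gives
\[
E\sum_{i<L}|\eps(2\zeta_i+1)|\ge c\big(Ef(v_L)-f(v_0)\big)\ge cr_{L^2}.
\]
We conclude by \eqref{RK}.
\end{proof}

\section{Coupling the martingale with a Brownian motion}\label{sec:couple}

A Skorokhod embedding would produce errors of order $n^{1/4}$, which is too large for us. Instead we replace the increments of $M$ by Gaussian ones, one at a time and starting from the last, as in Lindeberg's method. (See \cite{FKS} for a recent use of that method for Wasserstein bounds in the martingale central limit theorem.) Each replacement is made with the observation process of Eldan's stochastic localization \cite{El}, a technique applied to central limit theorems in \cite{EMZ}.

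\subsection{Replacing one increment}

\begin{lemma}\label{one}
Let $\xi$ be centered, with variance $\sigma^2$ and $|\xi|\le K$. Let $z_t=\xi+B'_t$, where $B'$ is an independent Brownian motion. There is a process $\hat z$, a measurable function of $z$, that has the law of $(B'_{1+t})_{t\ge0}$ and satisfies
\[
|\hat z_t-z_t|\le C_K\big(|\sigma^2-1|\,q_t+q_t^2+1/t\big)\quad\text{for }t\ge1,\qquad\text{where }q_t=\sup_{r\ge t}|z_r|/r.
\]
\end{lemma}

\begin{proof}
By time inversion, $Y_u=uz_{1/u}$ is $u\xi$ plus an independent Brownian motion. By Bayes' formula, the conditional mean of $\xi$ given $(Y_r)_{r\le u}$ is $\mu(u,Y_u)$, where
\[
\mu(u,y)=E[\xi e^{y\xi-u\xi^2/2}]\big/E[e^{y\xi-u\xi^2/2}].
\]
The innovation process $B''_u=Y_u-\int_0^u\mu(r,Y_r)\,dr$ is a martingale in the filtration of $Y$. By L\'evy's theorem it is a Brownian motion.

Let $\hat Y_u=(1+u)\int_0^u(1+r)^{-1}dB''_r$. This centered Gaussian process has covariance $u(1+u')$ for $u\le u'$. So $\hat z_t=t\hat Y_{1/t}$ has covariance $1+(t\wedge t')$, and it extends continuously to $t=0$. Integration by parts gives
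\[
Y_u-\hat Y_u=(1+u)\int_0^u\Big(\mu(r,Y_r)-\frac{Y_r}{1+r}\Big)\frac{dr}{1+r}.
\]
We have $\mu(0,0)=0$ and $\partial_y\mu(0,0)=\sigma^2$. The derivatives $\partial_y^2\mu$ and $\partial_u\mu$ are cumulants of bounded variables, so they are bounded by $C_K$. Therefore
\[
|\mu(r,y)-y/(1+r)|\le|\sigma^2-1||y|+C_K(y^2+r)\qquad\text{for }r\le1.
\]
Take $u=1/t$ and note that $\sup_{r\le1/t}|Y_r|=q_t$.
\end{proof}

Fix $n$. Let $Z=Z^n$ be $M$ on $[0,n]$, continued by an independent Brownian motion. Suppose that $Z^k$ satisfies \eqref{inv}. Given $\F_{k-1}$, the process $z_t=Z^k_{k+t}-M_{k-1}$ is as in Lemma~\ref{one}, with $\xi=M_k-M_{k-1}$. Put $Z^{k-1}=M$ on $[0,k-1]$ and $Z^{k-1}_{k+t}=M_{k-1}+\hat z_t$, and fill in $[k-1,k]$ with an independent Brownian bridge. Then $Z^{k-1}$ satisfies \eqref{inv}. It remains to add up the errors.

\subsection{Oscillation and variance estimates}
Below, $m$ ranges over the integers in $[0,2n]$ and $h$ over the powers of $2$ in $[1,2n]$. Let $H=|M-\Psi X|_n+\log n$, and define
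\[
O_{m,h}=1+\sqrt h\,\sup_{r\ge h}\frac{\osc(Z;[(m-2r)_+,m+2r])}{r},\qquad \Delta_{m,h}=\sum_{\substack{1\le k\le n\\ h\le m-k<2h}}|\sigma_k^2-1|.
\]

\begin{lemma}\label{good}
For every $s\ge1$, $\|\max_mO_{m,h}\|_s\le C\sqrt{\log(4n/h)}$. Moreover, with probability at least $1-n^{-2s}$, the following hold for all $m$, $h$ and $k\le n$:
\begin{enumerate}[(a)]
\item $\sum_{h'}O_{m,h'}^2\le C\log n$;
\item $\sup_{t\le2h}|Z^k_{k+t}-M_k|\le C\sqrt{h\log n}$;
\item $\Delta_{m,h}\le Ch\big(\varphi(O_{m,h}/\sqrt h)+\varphi(H/h)\big)$ if $h\ge H$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $m$. For $j\ge0$, let $2^{j/2}o_j$ be the oscillation of $Z$ on $[m+2^j-1,m+2^{j+1}-1]$. Define $o_j'$ in the same way for the mirror image of this interval about $m$, intersected with $[0,\infty)$. By the maximal Azuma--Hoeffding inequality, each of $e^{co_j^2}$ and $e^{c(o_j')^2}$ has conditional mean at most $2$ given the past at the left end of its interval. Also,
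\[
O_{m,2^i}\le1+C\sum_j2^{-|i-j|/2}(o_j+o_j'),\quad\text{so}\quad O_{m,2^i}^2\le C+C\sum_j2^{-|i-j|/2}\big(o_j^2+(o_j')^2\big).
\]
The intervals do not overlap. Successive conditioning and Jensen's inequality therefore give
\[
Ee^{cO_{m,h}^2}\le C,\qquad E\exp\Big(c\sum_hO_{m,h}^2\Big)\le n^C.
\]
The second bound implies (a) by a union bound. The first implies the claim on $\max_mO_{m,h}$, because $O_{m,h}\le2O_{m',h}$ when $|m-m'|\le h$. Part (b) follows from \eqref{inv} and a union bound.

For (c), let $y_k=(1+\ell_{k-1}(e_k))^{-p}\in[0,1]$. By \eqref{var}, and since both jump probabilities are bounded below, $|\sigma_k^2-1|\le CE[y_k\mid\F_{k-1}]$. The exponentials of the partial sums of $\frac12E[y_k\mid\F_{k-1}]-y_k$ form a supermartingale. So, with the required probability, every $\Delta_{m,h}$ is at most $C\log n$ plus $C$ times the corresponding sum of the $y_k$. By \eqref{osc}, the steps in that sum use at most $C(\sqrt h\,O_{m,h}+H)$ edges. Now apply \eqref{count}, and note that $\log n\le H\le Ch\varphi(H/h)$.
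\end{proof}

\subsection{Proof of Proposition~\ref{couple}}
Since $\||Z^k-M|_n\|_{2s}\le Cn$, the exceptional event in Lemma~\ref{good} contributes $O(1)$ to the $L^s$ norm. We work on its complement. Let
\[
\mathcal A=H+\max_m\sum_{h\ge H}\Delta_{m,h}O_{m,h}/\sqrt h.
\]

\emph{Step 1: $|Z^k-M|_n\le C\mathcal A$ for all $k$.} Let $\Lambda$ be a large constant and $d=\Lambda^2\mathcal A$. Let $h_0$ be the power of $2$ in $[\Lambda^3\mathcal A,2\Lambda^3\mathcal A)$. If $h_0>n$, then (a) and (b) give $|Z^k-M|_n\le C\sqrt{n\log n}\le C\Lambda^{3/2}\mathcal A$.

So let $h_0\le n$. We show by downward induction on $k$ that $\sup_{t\ge0}|Z_t^k-Z_t|\le d$. This is trivial for $k=n$. Assume it for all indices above $k$, and fix $t>k$. Put
\[
m=\fl t\wedge2n,\qquad k'=k\vee\big(n\wedge(m-h_0)\big).
\]
Either $k'=n$ or $0\le t-k'\le2h_0$. In both cases (a) and (b) give $|Z_t^{k'}-Z_t|\le C\sqrt{h_0\log n}$.

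For $k<j\le k'$ choose $h\ge h_0$ with $h\le m-j<2h$. By the induction hypothesis,
\[
\sup_{r\ge t-j}\frac{|Z^j_{j+r}-M_{j-1}|}{r}\le\frac dh+\frac{O_{m,h}}{\sqrt h}.
\]
Apply Lemma~\ref{one} to $Z_t^j-Z_t^{j-1}$ and sum over $j$:
\[
|Z_t^k-Z_t|\le C\sqrt{h_0\log n}+C\sum_{h\ge h_0}\Big(\frac{\Delta_{m,h}\,d}{h}+\frac{\Delta_{m,h}O_{m,h}}{\sqrt h}+\frac{d^2}{h}+O_{m,h}^2\Big).
\]
By (a) and (c), $\Delta_{m,h}\le Ch\varphi(\sqrt{H/h})$. So the right side is at most
\[
Cd\Big(\Lambda^{-1/2}+\sum_{i\ge0}\varphi(\Lambda^{-3/2}2^{-i/2})\Big),
\]
with $C$ independent of $\Lambda$. For large $\Lambda$ this is at most $d$, which closes the induction.

\emph{Step 2: the size of $\mathcal A$.} By (c), the $h$th term in $\mathcal A$ is at most
\[
C\sqrt h\,O_{m,h}\,\varphi(O_{m,h}/\sqrt h)+C\sqrt h\,O_{m,h}\,\varphi(H/h).
\]
Let $p\ge1$. By (a), the first expressions sum to at most $C\log n$ if $p>1$, and to at most $C\log^2n$ if $p=1$. The second expressions sum over $h\ge H$ to at most $C\sqrt{H\log n}\le CH$.

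For $p<1$ the two expressions are $Ch^{(1-p)/2}O_{m,h}^{1+p}$ and $CH^ph^{1/2-p}O_{m,h}$. The first is the larger when $h\ge H^2$. The sum of the second over $H\le h<H^2$ is at most $C(H^{1/2}+H^{1-p})\log^{3/2}n$, and by Young's inequality this is at most $CH+C(\log n)^C$. Finally, Lemma~\ref{good} gives
\[
\Big\|\sum_hh^{(1-p)/2}\max_mO_{m,h}^{1+p}\Big\|_s\le C\sum_hh^{(1-p)/2}\log(4n/h)\le Cn^{(1-p)/2}.
\]
In every case the $L^s$ norm of $\mathcal A$ on the good event is at most $C(\|H\|_s+\bar r_n)$.\qed

\section{Stability of the equation for BMPE}\label{sec:stab}

For any continuous $\omega$, the function $\Psi\omega+\gamma I\omega=\omega-\gamma S\omega$ is at most $(1-\gamma)S\omega$, with equality where $\omega=S\omega$. This and the symmetric statement give
\begin{equation}\label{sk}
(1-\gamma)S\omega=S(\Psi\omega+\gamma I\omega),\qquad(1-\gamma)I\omega=I(\Psi\omega+\gamma S\omega).
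\end{equation}
Consequently,
\begin{equation}\label{lip}
|S\omega-S\omega'|_t\le\rho\,|I\omega-I\omega'|_t+(1-\gamma)^{-1}|\Psi\omega-\Psi\omega'|_t,
\end{equation}
and the same holds with $S$ and $I$ exchanged. For $\gamma<1/2$ we have $\rho<1$, and Proposition~\ref{stable}(a) follows. This is the contraction argument of \cite{D96,CPY}.

When $\rho\ge1$, an error can be multiplied by $\rho$ at each passage between the two extrema. Such passages are familiar from the uniqueness theory \cite{PW,CD,D99}. We need exponential moments of their number.

\begin{proof}[Proof of Proposition~\ref{stable}(b)]
By scaling we may take $\kappa=1$, with $n\ge1$ real.

\emph{Step 1: comparison.} For $0<|\lambda|\le1$, let $W^\lambda$ solve $\Psi W^\lambda=B+\lambda\psi$. Write $S^\lambda=SW^\lambda$, $I^\lambda=IW^\lambda$ and $R=S^\lambda-I^\lambda$. Here $W_0^\lambda=\lambda/(1-\gamma)$, so $R_0>0$. The solution is built from \eqref{sk} by keeping $I^\lambda$ and $S^\lambda$ frozen in turn. Each passage between the extrema requires $B+\lambda\psi$ to move by at least $R_0$, so the passages do not accumulate. Thus $W^\lambda$ is well defined and adapted.

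If $\Psi\omega<\Psi\omega'$ on $[0,n]$, then $\omega<\omega'$ there. Indeed, this holds at time $0$. At a first meeting time we would have $S\omega\le S\omega'$ and $I\omega\le I\omega'$, and hence $\Psi\omega\ge\Psi\omega'$. So every $\omega$ in the statement lies between $W^{-1}$ and $W^1$, and we may take $Q=|W^1-W|_n+|W^{-1}-W|_n$. By symmetry it suffices to bound the first term.

\emph{Step 2: dependence on $\lambda$.} Fix $\lambda\in(0,1]$ and let $t_0=0$. Let $t_{j+1}$ be the first time after $t_j$ at which $W^\lambda=I^\lambda$ if $j$ is even, or $W^\lambda=S^\lambda$ if $j$ is odd. Let $\mathcal N_t=\max\{j:t_j\le t\}$ and $J=\mathcal N_n$.

Put $t_0'=0$ and $t_{J+1}'=n$. For $1\le j\le J$ choose $t_j'$ slightly smaller than $t_j$. Then on $[t_j',t_{j+1}']$ the path $W^\lambda$ stays at a positive distance from $I^\lambda$ if $j$ is even, and from $S^\lambda$ if $j$ is odd. Let $d_j=|S^\lambda-S^{\lambda'}|_{t_j'}\vee|I^\lambda-I^{\lambda'}|_{t_j'}$. We claim that for $\lambda'$ close to $\lambda$,
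\[
d_0\le C|\lambda-\lambda'|,\qquad d_{j+1}\le\rho d_j+C|\lambda-\lambda'|\,\psi(t_{j+1}').
\]
We argue by induction, taking $j$ even for definiteness. Until $W^{\lambda'}$ touches $I^{\lambda'}$, both minima are constant on the interval, so \eqref{lip} gives the stated bound. That bound keeps $W^{\lambda'}-I^{\lambda'}$ close to $W^\lambda-I^\lambda$. So no touch occurs, and the claim follows. Therefore
\[
\limsup_{\lambda'\to\lambda}\frac{|W^{\lambda'}-W^\lambda|_n}{|\lambda'-\lambda|}\le G^\lambda:=C\sum_{j=0}^J\rho^{J-j}\psi(t_{j+1}\wedge n)<\infty
\]
for \emph{every} $\lambda\in(0,1]$. If a real function has a finite pointwise Lipschitz constant at every point of an interval, its increment is bounded by the integral of that constant \cite[Chapters VII and IX]{Saks}. Hence
\begin{equation}\label{int}
|W^{\lambda_2}-W^{\lambda_1}|_n\le\int_{\lambda_1}^{\lambda_2}G^\lambda\,d\lambda,\qquad0<\lambda_1<\lambda_2\le1.
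\end{equation}

\emph{Step 3: the number of passages.} Choose $\rho_1>\rho$ and $s_1>s$ with $\nu:=(1-\gamma)(\rho_1^{s_1}-1)/s_1<\beta$. Put $z=\rho_1^{s_1}$ and $\mu=(1-\gamma)(z-1)=s_1\nu$. Let $\tilde P$ be the measure under which $\tilde B=B+\lambda(\psi-1)$ is a Brownian motion. Since $\int_0^\infty(\psi')^2<\infty$, all moments of $dP/d\tilde P$ are bounded uniformly in $\lambda$.

Let $Y=S^\lambda-W^\lambda$ and $Y'=W^\lambda-I^\lambda$. On $[t_j,t_{j+1})$ define
\[
\Pi=z^jR^{-\mu-1}(Y'+zY)\quad(j\text{ even}),\qquad\Pi=z^jR^{-\mu-1}(Y+zY')\quad(j\text{ odd}).
\]
The process $\Pi$ is continuous, and $z^{\mathcal N}R^{-\mu}\le\Pi\le z^{\mathcal N+1}R^{-\mu}$. For even $j$,
\[
dY=-d\tilde B+(1-\gamma)\,dS^\lambda,\qquad dY'=d\tilde B+\gamma\,dS^\lambda,\qquad dR=dS^\lambda,
\]
and $dS^\lambda$ is carried by $\{Y=0,\ Y'=R\}$. The finite variation part of $d\Pi$ is thus a multiple of $\gamma+z(1-\gamma)-\mu-1=0$. Odd $j$ are symmetric. So $\Pi$ is a positive local martingale under $\tilde P$, and
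\[
\tilde E\big[z^{\mathcal N_n-\mathcal N_t}(R_t/R_n)^\mu\big]\le z,\qquad0\le t\le n.
\]

By \eqref{sk} and the definition of $\Psi$, $R_t\asymp|\lambda+\tilde B|_t$. Hence for $t\ge1$ all positive and negative $\tilde P$-moments of $R_t/\sqrt t$ are bounded uniformly in $t$ and $\lambda$. Also $R_0\ge\lambda$. H\"older's inequality now gives, under $P$,
\[
\|\rho_1^{\mathcal N_n}\|_s\le C\lambda^{-\nu}n^{\nu/2},\qquad\|\rho_1^{\mathcal N_n-\mathcal N_t}\|_s\le C(n/t)^{\nu/2}\quad\text{for }1\le t\le n.
\]

\emph{Step 4: conclusion.} The terms of $G^\lambda$ with $t_{j+1}\wedge n\in(t,2t]$ have $j\ge\mathcal N_t$, so they sum to at most $C\psi(2t)\rho_1^{\mathcal N_n-\mathcal N_t}$. Those with $t_{j+1}\wedge n\le1$ sum to at most $C\rho_1^{\mathcal N_n}$. Summing over dyadic $t$ and using $\nu<\beta$, we get
\[
\|G^\lambda\|_s\le C\lambda^{-\nu}n^{\beta/2}.
\]
This is integrable in $\lambda$, because $\nu<1$. By \eqref{int}, $W^\lambda$ converges locally uniformly as $\lambda\downarrow0$. The limit is a continuous adapted solution of $\Psi\omega=B$, so it equals $W$ by pathwise uniqueness. Thus
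\[
\||W^1-W|_n\|_s\le\int_0^1\|G^\lambda\|_s\,d\lambda\le Cn^{\beta/2}=C\psi(n).\qedhere
\]
\end{proof}

\end{document}
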